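\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[te]{Definition}
\newtheorem{os}[te]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\D}{\mathfrak{D}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Time-changed nonlinear semigroups]{Optimal smoothing and convergence to equilibrium for time-changed nonlinear semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subordinator, hitting-time, convolution-type derivative, nonlinear semigroup, smoothing effect, long memory, Hamilton--Jacobi equation}
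\subjclass[2020]{47H20, 45D05, 60G51, 35R11, 35F21}

\begin{abstract}
We study evolution equations with a convolution-type time derivative, generated by an arbitrary $m$-dissipative operator on an arbitrary Banach space. For a class of kernels containing the fractional and the tempered ones, every trajectory enters the domain of the generator at once. The optimal rate is determined by the fluctuations of the hitting-time of the associated subordinator, and it is the same for nonlinear and for linear semigroups. We then describe the behaviour at large times. For non-arithmetic kernels, norm convergence to equilibrium holds for all Hilbert space generators with an equilibrium if and only if the kernel is not integrable. For fractional kernels, in any Banach space, a trajectory converges if and only if the resolvent does. As a consequence, periodic time-fractional Hamilton--Jacobi equations converge at large times for every convex coercive Hamiltonian, and may fail to converge without convexity.
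\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random changes of time are the standard probabilistic way of putting memory into an evolution equation. Let $\sigma$ be a subordinator with Laplace exponent
\begin{equation}\label{bern}
f(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda s})\,\bar\nu(ds),
\end{equation}
let $\nu(t)=\bar\nu[t,\infty)$, and let $L(t)$ be the time at which $\sigma$ reaches the level $t$. If $A$ generates a $C_0$-semigroup of contractions $T_s$ on a Banach space $\B$, the time-changed semigroup
\begin{equation}\label{linear}
q(t)=\TT_tu=\E\,T_{L(t)}u
\end{equation}
is governed by the equation $\D q=Aq$, where
\begin{equation*}
\D q(t)=\frac{d}{dt}\Big[b\,q(t)+\int_0^t\big(q(t-s)-q(0)\big)\nu(s)\,ds\Big].
\end{equation*}
For $f(\lambda)=\lambda^\alpha$, $0<\alpha<1$, this is the Caputo derivative (Baeumer and Meerschaert \cite{BM}). General Bernstein functions were treated by Toaldo \cite{To}; see also \cite{Pr,Ko,Ch}.

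Formula \eqref{linear} averages an orbit over a random time. In the fractional case this has two effects. The operator $\TT_t$ maps $\B$ into $\Dom(A)$, even if $T_s$ is a group of isometries (Bazhlekova \cite{Baz}), and the oscillations of the orbit are damped as $t\to\infty$. The question of this paper is whether these effects are produced by the memory alone, or depend on linearity. We consider
\begin{equation}\label{problem}
\D q(t)\in Aq(t),\quad t>0,\qquad q(0)=u\in\overline{\Dom(A)},
\end{equation}
where $A$ is an arbitrary $m$-dissipative operator. This class contains Hamilton--Jacobi equations, scalar conservation laws, the porous medium equation and the $p$-Laplace equation. Formula \eqref{linear} and the Laplace transform are no longer available.

Generalized solutions of \eqref{problem} were constructed by Crandall and Nohel \cite{CrN}, Gripenberg \cite{Gr}, and Cockburn, Gripenberg and Londen \cite{CGL}. They are known to be strong solutions for log-convex kernels and regular data (Gripenberg, Cl\'ement and Londen \cite{GCL}), and for subdifferentials in Hilbert spaces (Akagi \cite{Ak}). The study of large times goes back to Cl\'ement and Nohel \cite{ClN}, who obtained convergence under strong dissipativity, and to the ergodic theorems of Baillon and Cl\'ement \cite{BC}; see also \cite{KKM}. For Hamilton--Jacobi equations with a Caputo derivative the question was taken up by Ley, Topp and Yangari \cite{LTY}. They showed that the classical argument breaks down, and proved convergence for equations of eikonal type under geometric assumptions.

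We prove three results which, as far as we know, are new already for the Caputo derivative.

The first concerns smoothing (Theorem \ref{smoothing}). Let $r(t)$ be the size of the fluctuations of $\sigma$ when it reaches the level $t$; it is defined by the explicit equation \eqref{defr}. Suppose that $\bar\nu$ is infinite with a non-increasing density, and that $r$ is doubling. Then
\begin{equation}\label{intro1}
|Aq(t)|\le C\,f\big(1/r(t)\big)\,\dist(u,A^{-1}0),\qquad t>0,
\end{equation}
where $C$ depends only on the doubling constant. The bound is attained, up to a constant, by a linear group. If $b=0$, then $q(t)\in\Dom(A)$ and \eqref{problem} holds at every $t>0$. For the Caputo derivative the rate in \eqref{intro1} is $t^{-\alpha}/(1-\alpha)$. For the tempered derivative it is $t^{-\alpha}$ at small times and $t^{-1/2}$ at large times. Without memory, smoothing needs special structure, such as that of a gradient flow \cite{Br}, and the orbits of a nonlinear semigroup may be nowhere differentiable \cite{CL}.

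The second concerns large times (Theorems \ref{dichotomy} and \ref{tauber}). We say that the memory is \emph{short} if $\int_0^\infty\nu<\infty$ and \emph{long} otherwise. Suppose that $\bar\nu$ is not carried by a lattice and that $A$ has an equilibrium. With short memory every relatively compact trajectory converges, but in a Hilbert space there are trajectories which do not converge in norm. With long memory, in a uniformly smooth space, every trajectory converges in norm and
\begin{equation}\label{intro2}
\lim_{t\to\infty}q(t)=\lim_{\lambda\to\infty}(I-\lambda A)^{-1}u .
\end{equation}
In particular the limit does not depend on the kernel. If $\nu$ is regularly varying at infinity with index in $(-1,0]$, then in \emph{every} Banach space either limit in \eqref{intro2} exists if and only if the other does.

The third answers the convergence question for the periodic equation $\D v+H(x,Dv)=0$ with a continuous coercive Hamiltonian (Theorem \ref{HJ}). For every non-lattice $\bar\nu$, the suitably normalized solution converges if $H$ is convex, and it converges for every $H$ if the memory is short. For the Caputo derivative convergence can fail when $H$ is not convex.

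The proofs compare a trajectory with itself at two different times, and exploit the freedom of pairing the two pasts in different ways. This idea has a counterpart in the theory of fixed point iterations, in the work of Baillon and Bruck \cite{BB}, Cominetti, Soto and Vaisman \cite{CSV}, and Bravo and Cominetti \cite{BrC}. We combine it with a concave test function in the manner of Ishii and Lions \cite{IL}. Short memory turns out to behave like the Krasnosel'ski\u{\i}--Mann iteration (Ishikawa \cite{Is}), and long memory like the Halpern iteration (Wittmann \cite{Wi}, Shioji and Takahashi \cite{ST}). Theorem \ref{tauber} is in the spirit of Ziliotto's Tauberian theorem for non-expansive maps \cite{Z1}.

\subsection*{List of symbols}
\begin{enumerate}
\item[$\bullet$] $\sigma$ is the subordinator with exponent $f$, and $L(t)=\inf\{s\ge0:\sigma(s)\ge t\}$ is its hitting-time. Thus $L(t)=0$ for $t\le0$.
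\item[$\bullet$] $U(dx)$ is the potential measure of $\sigma$, and $U(t)=U([0,t))=\E L(t)$.
\item[$\bullet$] $|\rho|$ is the mass of a measure $\rho$, and $\rho*w(t)=\int w(t-s)\rho(ds)$.
\item[$\bullet$] $J_\lambda=(I-\lambda A)^{-1}$ is the resolvent, and $A^{-1}0$ is the set of equilibria.
\item[$\bullet$] $|Az|=\sup_{\lambda>0}\|J_\lambda z-z\|/\lambda$. One has $|Az|\le\|y\|$ for $y\in Az$, with equality for generators of linear $C_0$-semigroups.
\item[$\bullet$] $\omega(x)=x-x^2/4$ for $x\le2$, and $\omega(x)=1$ for $x\ge2$. This function is $C^1$, and $\frac34(x\wedge1)\le\omega(x)\le x\wedge1$ for $x\ge0$.
\end{enumerate}

\section{Convolution-type derivatives and scalar inequalities}

In this section we collect what we need about real functions. The exponent \eqref{bern} is here allowed to be bounded, or even zero. Put
\begin{equation*}
m(r)=b+\int_0^\infty(s\wedge r)\,\bar\nu(ds)=b+\int_0^r\nu(s)\,ds,\qquad
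\Xi(r)=\int_0^\infty\Big(1\wedge\frac{s^2}{r^2}\Big)\bar\nu(ds).
\end{equation*}
If $f\ne0$ we have the classical inequalities
\begin{equation}\label{basic}
\frac{m(r)}{2r}\le f(1/r)\le\frac{m(r)}r,\qquad
\frac t{m(t)}\le U(t)\le\frac{2t}{m(t)},\qquad U([x,x+h))\le U(h).
\end{equation}
The second is Wald's identity for the subordinator whose jumps are cut at height $t$, and the third follows from the strong Markov property. If the memory is long, $\sigma$ has infinite mean. The renewal theorem \cite[Chapter I]{Be} then gives, for every $h>0$,
\begin{equation}\label{renewal}
\Pr\{\sigma\text{ visits }[x,x+h]\}\le\frac{U([x,x+h+1))}{U(1)}\longrightarrow0,\qquad x\to\infty .
\end{equation}

\begin{defin}
A real or $\B$-valued function $\psi$ on $\R$ is \emph{admissible} if it is Borel, separably valued, locally bounded, and equal to a constant $\psi_-$ near $-\infty$. Its convolution-type derivative is the distribution
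\begin{equation}\label{defD}
\D\psi=\frac d{dt}\Big[b\,\psi(t)+\int_0^\infty\big(\psi(t-s)-\psi_-\big)\nu(s)\,ds\Big].
\end{equation}
\end{defin}

By Fubini's theorem,
\begin{equation}\label{marchaud}
\D\psi(t)=b\,\psi'(t)+\int_0^\infty\big(\psi(t)-\psi(t-s)\big)\bar\nu(ds)
\end{equation}
on every open set where $\psi$ is $C^1$, or only locally Lipschitz if $b=0$. When $f$ is bounded, \eqref{marchaud} holds for all admissible $\psi$, and we use it to define $\D\psi$ at every point. Thus $-\D$ is the generator of the process $s\mapsto t-\sigma(s)$. Note also that $\D\one_{(0,\infty)}=\nu$ on $(0,\infty)$.

\begin{lem}\label{dynkin}
Let $\psi$ be real, admissible and left-continuous, and let $g$ be locally bounded and left-continuous on $(T,t]$. Suppose that $\kappa\ge0$ and $(\D+\kappa)\psi\le g$ on $(T,t)$.
\begin{enumerate}
\item If $0<h<t-T$ and $\tau\le L(h)$ is an integrable stopping time, then
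\begin{equation*}
\psi(t)\le\E\Big[e^{-\kappa\tau}\psi(t-\sigma(\tau))+\int_0^\tau e^{-\kappa s}g(t-\sigma(s))\,ds\Big].
\end{equation*}
\item If $\Psi$ is admissible and $C^1$, and the maximum of $\psi-\Psi$ on $(-\infty,t]$ is attained at $t$, then $\D\Psi(t)+\kappa\psi(t)\le g(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Convolve $\psi$ and $g$ with a smooth probability density supported in $(0,\eps)$. For small $\eps$ the resulting functions satisfy $(\D+\kappa)\psi_\eps\le g_\eps$ at every point of $[t-h,t]$. Dynkin's formula gives the claim for $\psi_\eps$ and $g_\eps$. By left-continuity these converge pointwise and boundedly to $\psi$ and $g$.

(2) We have $\D(\psi-\Psi)\le g-\kappa\psi-\D\Psi$, and the right-hand side is left-continuous. If it were negative at $t$, it would be negative on some interval $[t-h,t]$. Part (1), applied to $\psi-\Psi$ with $\tau=L(h)\wedge1>0$, would then contradict maximality.
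\end{proof}

\begin{lem}\label{limits}
Let $\psi$ be real, bounded, admissible and left-continuous. The differential inequalities below are assumed on a half-line $(T,\infty)$, $T\ge0$, and limits are taken as $t\to\infty$.
\begin{enumerate}
\item If $\kappa>0$ and $(\D+\kappa)\psi\le g$, then $\kappa\limsup\psi\le\limsup g$.
\item If the memory is long, $\D\psi\le0$, and $\psi=0$ on $(-\infty,0]$, then $\limsup\psi\le0$.
\item If $f\ne0$, the memory is short, $\D\psi\le0$, and $\psi(t+h)-\psi(t)\to0$ locally uniformly in $h$, then $\psi$ has a limit.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{dynkin}(1) in each case.

(1) Subtract from $\psi$ any constant larger than $\kappa^{-1}\limsup g$ and increase $T$. This reduces the claim to $g=0$. With $\tau=L(t-T-1)\wedge t$ we get $\psi(t)\le\|\psi\|_\infty\E e^{-\kappa\tau}\to0$.

(2) With $\tau=L(t-T-1)$ we get $\psi(t)\le\|\psi\|_\infty\Pr\{\sigma\text{ visits }[t-T-1,t]\}$. This tends to zero by \eqref{renewal}.

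(3) By the compensation formula and \eqref{basic}, for all $x,R>0$,
\begin{equation*}
\Pr\{\sigma(L(x))>x+R\}\le\int_{[0,x)}\nu(x-x'+R)\,U(dx')\le U(1)\sum_{k\ge0}\nu(R+k)=:\eps_R .
\end{equation*}
Hence $\psi(t)\le\sup_{[t_0-R,t_0]}\psi+2\|\psi\|_\infty\eps_R$ whenever $t>t_0>T$. Let $t\to\infty$, and then let $t_0\to\infty$ along a sequence on which $\psi$ tends to its lower limit. We obtain $\limsup\psi\le\liminf\psi+2\|\psi\|_\infty\eps_R$. Finally $\eps_R\to0$ as $R\to\infty$, because the memory is short.
\end{proof}

\section{Continuous time random walks and time-changed nonlinear semigroups}

From now on $\B$ is a real Banach space and $A$ is an $m$-dissipative, possibly multivalued, operator. This means that for every $\lambda>0$ the resolvent $J_\lambda$ is a single-valued $1$-Lipschitz map defined on all of $\B$. We recall from \cite{Ba} that the graph of $A$ is closed and that $(J_\lambda z-z)/\lambda\in AJ_\lambda z$. Moreover, whenever $y\in Az$ and $y'\in Az'$, there is $\xi\in\B^*$ with
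\begin{equation}\label{diss}
\|\xi\|\le1,\qquad\langle\xi,z-z'\rangle=\|z-z'\|,\qquad\langle\xi,y-y'\rangle\le0 .
\end{equation}
If $\B$ is uniformly smooth, its duality map $F$ is single-valued and uniformly continuous on bounded sets, and \eqref{diss} becomes $\langle F(z-z'),y-y'\rangle\le0$. We fix $u\in\overline{\Dom(A)}$, and solutions of \eqref{problem} are always extended by $q(t)=u$ for $t\le0$.

We construct $q$ by approximating $\sigma$ with continuous time random walks. The existence of the limit is essentially known \cite{Gr,CGL}. We include a short probabilistic proof because the approximations are used later.

Suppose first that $b=0$ and that $\bar\nu=\pi$ is finite and non-zero. Then \eqref{problem} reads
\begin{equation}\label{scheme}
q(t)=J_{1/|\pi|}\big(\pi*q(t)/|\pi|\big),\qquad t>0 .
\end{equation}
The right-hand side is a strict contraction for the distance $\sup_{0<t\le T}e^{-t}\|q(t)-q'(t)\|$. So there is a unique admissible solution. In this bounded case we have two elementary facts about an admissible function $w$. By \eqref{marchaud},
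\begin{equation}\label{chain}
\D\|w\|(t)\le\langle\xi,\D w(t)\rangle\qquad\text{if }\|\xi\|\le1\text{ and }\langle\xi,w(t)\rangle=\|w(t)\| .
\end{equation}
If $w$ is constant on $(-\infty,0]$, Dynkin's formula gives
\begin{equation}\label{inverse}
w(t)=w(0)+\int_{[0,t)}\D w(t-x)\,U(dx).
\end{equation}

\begin{lem}\label{coupling}
Let $(\sigma,\sigma')$ be a bivariate compound Poisson process whose components are non-zero subordinators. Let $L,L'$ be their hitting-times, and let $q,q'$ be the corresponding solutions of \eqref{scheme}. If $y\in Az$, then for all $t,t'\in\R$,
\begin{align}
\|q(t)-z\|&\le\|u-z\|+\|y\|\,U(t),\label{one}\\
\|q(t)-q'(t')\|&\le2\|u-z\|+\|y\|\,\E|L(t)-L'(t')| .\label{two}
\end{align}
\end{lem}

\begin{proof}
By \eqref{diss} and \eqref{chain} we have $\D\|q-z\|\le\|y\|$ on $(0,\infty)$. So \eqref{one} follows from \eqref{inverse}.

Let $\Pi$ be the L\'evy measure of $(\sigma,\sigma')$, and put $d(t,t')=\|q(t)-q'(t')\|$. For $t,t'>0$ the vector
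\begin{equation*}
\int\big[(q(t)-q'(t'))-(q(t-s)-q'(t'-s'))\big]\Pi(ds,ds')
\end{equation*}
belongs to $Aq(t)-Aq'(t')$. By \eqref{diss},
\begin{equation*}
\int[d(t,t')-d(t-s,t'-s')]\,\Pi(ds,ds')\le0 .
\end{equation*}
Hence $d(t-\sigma,t'-\sigma')$, stopped at $\tau=L(t)\wedge L'(t')$, is a bounded submartingale. At time $\tau$ one of its arguments is non-positive. By \eqref{one}, its value is then at most
\begin{equation*}
2\|u-z\|+\|y\|\big[U(t-\sigma(\tau))+U'(t'-\sigma'(\tau))\big],
\end{equation*}
where $U'=\E L'$. By the strong Markov property the bracket has mean $\E|L(t)-L'(t')|$.
\end{proof}

In the rest of the paper \emph{$f$ is unbounded}. Then $\sigma$ is strictly increasing, and $L$ and $U$ are continuous. Consider finite non-zero measures
\begin{equation}\label{approx}
\pi_n=\theta_n\bar\nu+bn\,\delta_{1/n},\qquad0\le\theta_n\le1,\quad\theta_n\to1\text{ pointwise}.
\end{equation}
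Unless stated otherwise, $\theta_n=\one_{(1/n,\infty)}$ and $n$ is large. The objects associated with $\pi_n$ carry the index $n$.

\begin{prop}\label{existence}
The functions $q_n$ converge locally uniformly to a function $q$ which does not depend on the choice of $\theta_n$. It is uniformly continuous and satisfies \eqref{one}. If $A$ generates a linear $C_0$-semigroup, then $q$ is given by \eqref{linear}.
\end{prop}

\begin{proof}
Attach independent uniform marks to the jumps of $\sigma$. Keep a jump of size $s$ if its mark is below $\theta_n(s)$, and replace the drift by an independent Poisson process with rate $bn$ and step $1/n$. This realizes the processes $\sigma_n$, for any two choices of $(\theta_n)$, in such a way that every pair is a bivariate compound Poisson process. Moreover $\sigma_n\to\sigma$ locally uniformly in probability.

Since $\sigma$ is strictly increasing, $L_n(t_n)\to L(t)$ in probability whenever $t_n\to t$. Also $\Pr\{L_n(t)>s\}\le e^{t-sf_n(1)}$ and $f_n(1)\to f(1)>0$. Therefore $\E|L_n(t)-L(t)|\to0$ locally uniformly in $t$. Since $z$ can be taken arbitrarily close to $u$, the first assertion follows from \eqref{two}.

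Inequality \eqref{one} passes to the limit. Taking equal processes in \eqref{two} and using \eqref{basic}, we get
\begin{equation*}
\|q(t+h)-q(t)\|\le2\|u-z\|+\|y\|U(h),
\end{equation*}
which gives uniform continuity. In the linear case, conditioning on the first jump of $\sigma_n$ shows that $\E T_{L_n(t)}u$ solves \eqref{scheme}, and we let $n\to\infty$.
\end{proof}

\begin{defin}
We call $\TT_tu=q(t)$ the \emph{time-changed semigroup} generated by $A$, and we call $q$ the solution of \eqref{problem}.
\end{defin}

The next lemma takes the place of formula \eqref{linear}. Let $\rho$ be a finite measure on $[0,\infty)$ whose restriction to $(0,\infty)$ is dominated by $\bar\nu$. It may have an arbitrary atom at $0$. We write $\D^\rho$ for the derivative with drift $b$ and L\'evy measure $\bar\nu-\rho|_{(0,\infty)}$.

\begin{lem}\label{kato}
Let $y\in Az$ and $h>0$. The following inequalities hold on $(0,\infty)$.
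\begin{enumerate}
\item If $w=q(\cdot+h)-q$, then $(\D^\rho+|\rho|)\|w\|\le\|\rho*w\|$.
\item If $w=q-z$, then $(\D^\rho+|\rho|)\|w\|\le\|\rho*w+y\|$.
\item If $w=(q-z)\one_{(0,\infty)}$, then $\D\|w\|\le\|y+\nu(t)(u-z)\|$.
\item If in (3) the space is uniformly smooth and $y=0$, then
\begin{equation*}
\D\|w\|^2\le2\nu(t)\langle F(w),u-z\rangle .
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\theta_n$ in \eqref{approx} so that $\theta_n\bar\nu\ge\rho$ on $(0,\infty)$, and define $w_n$ with $q_n$ in place of $q$. Fix $t>0$.

In case (2), \eqref{diss} gives a functional $\xi$ norming $w_n(t)$ such that $\langle\xi,\D_nw_n(t)\rangle\le\langle\xi,y\rangle$. In case (1) the same holds with $y$ replaced by $0$. Since
\begin{equation*}
\D_nw_n=\D_n^\rho w_n+|\rho|w_n-\rho*w_n,
\end{equation*}
inequality \eqref{chain} for $\D_n^\rho$ gives (1) and (2) with the index $n$.

In cases (3) and (4) we have $\D_nw_n(t)=\D_nq_n(t)+\nu_n(t)(u-z)$. We argue in the same way, using for (4) the inequality $\|a\|^2-\|a'\|^2\le2\langle F(a),a-a'\rangle$.

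Finally, $w_n\to w$ locally uniformly. The measures $\nu_n(t)dt$ converge vaguely on $[0,\infty)$ to $b\delta_0+\nu(t)dt$, and $\nu_n\to\nu$ pointwise and locally boundedly on $(0,\infty)$. By \eqref{defD}, all four inequalities pass to the limit in the sense of distributions.
\end{proof}

We record one special case. For fixed $t_0,\lambda>0$, take $z=J_\lambda q(t_0)$, $y=(z-q(t_0))/\lambda$ and $\rho=\lambda^{-1}\delta_0$ in (2). Then
\begin{equation}\label{station}
(\D+\lambda^{-1})\|q-J_\lambda q(t_0)\|\le\lambda^{-1}\|q-q(t_0)\|\qquad\text{on }(0,\infty).
\end{equation}

\section{On the smoothing effect of the time-change}

In this section $\bar\nu$ has infinite mass. The function $m/\Xi$ is then continuous and strictly increasing, it tends to $0$ at the origin, and $m(r)/\Xi(r)\ge r$. We may therefore define a continuous increasing function $r(t)\le t$ by
\begin{equation}\label{defr}
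m(r(t))=t\,\Xi(r(t)),\qquad t>0 .
\end{equation}
To interpret this equation, note that $\sigma$ needs a time of order $1/\Xi(r)$ to deviate by $r$ from its trend, and that during this time it advances at speed about $m(r)$.

We put $M(t)=\sup_{s\le t}\|q(s)-u\|$. Taking $z=J_{U(t)}u$, or $z\in A^{-1}0$, in \eqref{one} gives
\begin{equation}\label{Mbound}
M(t)\le3\|u-J_{U(t)}u\|,\qquad M(t)\le2\dist(u,A^{-1}0).
\end{equation}

\begin{te}\label{smoothing}
Assume that $\bar\nu$ is infinite and has a non-increasing density, and that $r(2t)\le C_0r(t)$ for all $t>0$. There is a constant $C$, depending only on $C_0$, such that (1)--(3) hold for every Banach space, every $m$-dissipative $A$ and every $u\in\overline{\Dom(A)}$.
\begin{enumerate}
\item For all $s,t>0$,
\begin{equation*}
\|q(t)-q(t-s)\|\le CM(t)\Big(1\wedge\frac s{r(t)}\Big).
\end{equation*}
\item For all $t>0$, $|Aq(t)|\le CM(t)f(1/r(t))$.
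\item Let $b=0$. Then $\D q$ is continuous on $(0,\infty)$, and for every $t>0$,
\begin{equation*}
q(t)\in\Dom(A),\qquad\D q(t)\in Aq(t),\qquad\|\D q(t)\|\le CM(t)f(1/r(t)).
\end{equation*}
Moreover $q$ is the only continuous function, locally Lipschitz on $(0,\infty)$, which satisfies \eqref{problem} at every point.
\item The rate is optimal. Let $A$ generate the translation group of $L^1(\R)$. For every $t>0$ there is $u$ with $\|u\|=1$ and $|Aq(t)|\ge cf(1/r(t))$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{te}

\begin{proof}
(1) We first regularize $r$. Let $C_1=4C_0^2$ and $\delta=1/(49C_1)$, and put
\begin{equation*}
R(t)=\frac1t\int_0^tr(\delta s)\,ds .
\end{equation*}
This function is non-decreasing and $C^1$ on $(0,\infty)$. It satisfies
\begin{equation*}
\frac{r(\delta t)}{2C_0}\le R(t)\le r(\delta t)\le\delta t,\qquad R(2t)\le C_0R(t),\qquad tR'(t)\le2C_0R(t).
\end{equation*}
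Hence $|(1/R)'|\le C_1/(tR(t))$ on $[t/2,t]$. Since $\omega$ is $1$-Lipschitz on $[0,\infty)$,
\begin{equation}\label{shift}
\omega\Big(\frac g{R(t-s)}\Big)\le\omega\Big(\frac g{R(t)}\Big)+\frac{C_1gs}{tR(t)},\qquad g\ge0,\quad0\le s\le t/2 .
\end{equation}
By the monotonicity of $m/\Xi$ we also have
\begin{equation}\label{small}
m(R(t))\le\delta t\,\Xi(R(t)).
\end{equation}

Fix $T>0$ and let $K=8M(T)$. We claim that
\begin{equation}\label{claim}
\|q(t+h)-q(t)\|\le K\omega\big(h/R(t)\big),\qquad t>0,\quad h\ge0,\quad t+h\le T .
\end{equation}
Suppose not, and let $S>0$ be the supremum of the left-hand side minus the right-hand side. The left-hand side is at most $K/4$. So, wherever the difference exceeds $S/2$, we have $h\le R(t)\le t$. There $h$ is also bounded away from zero, by uniform continuity, and hence so is $t$. The supremum is therefore attained at a point $(t,h)$ with $0<h\le R:=R(t)$.

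Write the density of $\bar\nu$ as $j(s)=\mu(s,\infty)$, where $\mu$ is a measure on $(0,\infty)$. This represents $\bar\nu$ as a mixture of Lebesgue measures on the intervals $(0,a)$. For $0<\eps<R$ let $\rho$ have the density $j(s\vee\eps)$, and let $w=q(\cdot+h)-q$. Then
\begin{equation*}
|\rho|=\int_{(\eps,\infty)}a\,\mu(da),\qquad\rho*w(t)=\int_{(\eps,\infty)}I_a\,\mu(da),\qquad I_a=\int_0^aw(t-s)\,ds .
\end{equation*}
Put $\Psi(t')=K\omega(h/R(t'))$ for $t'>0$, and $\Psi(t')=K$ for $t'\le0$. This function is admissible and $C^1$, and the maximum of $\|w\|-\Psi$ on $(-\infty,t]$ is attained at $t$. Lemma \ref{kato}(1) and Lemma \ref{dynkin}(2) give
\begin{equation}\label{key}
\int_{(\eps,\infty)}\big(a\|w(t)\|-\|I_a\|\big)\mu(da)\le-\D^\rho\Psi(t)\le\frac{Kh}R\,\frac{C_1m(R)}t .
\end{equation}
For the last inequality we used \eqref{shift} and the fact that $\bar\nu-\rho$ is carried by $(0,\eps)$.

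We now estimate $I_a$. It is the difference of the integrals of $q$ over $[t+h-a,t+h]$ and over $[t-a,t]$. We cancel the common part of these intervals and pair the remaining points by reflection. With $k=a\wedge h$ and $\ell=a\vee h$, this gives
\begin{equation}\label{reflect}
I_a=\int_0^k\big[q(t+h-x)-q(t-a+x)\big]dx .
\end{equation}

If $a>R$, then $\|I_a\|\le Kh/4$, while $\|w(t)\|\ge3Kh/(4R)$. Thus
\begin{equation}\label{large}
a\|w(t)\|-\|I_a\|\ge\frac{Kh}R\,\frac a2 .
\end{equation}

Let $a\le R$. The two times in \eqref{reflect} lie in $[t-a,T]$. Their distance $g=a+h-2x$ runs over $[\ell-k,\ell+k]\subset[0,2R]$. By the definition of $S$ and by \eqref{shift},
\begin{align*}
\|I_a\|&\le kS+\frac K2\int_{\ell-k}^{\ell+k}\Big(\frac gR-\frac{g^2}{4R^2}+\frac{C_1ga}{tR}\Big)dg\\
&=kS+K\Big(\frac{ah}R-\frac{k\ell^2+k^3/3}{4R^2}+\frac{C_1a^2h}{tR}\Big).
\end{align*}
On the other hand,
\begin{equation*}
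a\|w(t)\|=aS+K\Big(\frac{ah}R-\frac{ah^2}{4R^2}\Big).
\end{equation*}
The quantity $k\ell^2+k^3/3-ah^2$ equals $a^3/3$ if $a\le h$, and $h(a^2-ah+h^2/3)$ if $a\ge h$. In both cases it is at least $ka^2/4$. Since $a\ge k\ge ah/R$, we conclude that
\begin{equation}\label{smalla}
a\|w(t)\|-\|I_a\|\ge\frac{Kh}R\Big(\frac{a^3}{16R^2}-\frac{C_1a^2}t\Big).
\end{equation}

The mixture representation of $\bar\nu$ shows that
\begin{equation*}
\Xi(R)\le\int_0^\infty a\Big(1\wedge\frac{a^2}{R^2}\Big)\mu(da),\qquad\int_{(0,R]}a^2\mu(da)\le2m(R).
\end{equation*}
Insert \eqref{large} and \eqref{smalla} in \eqref{key} and let $\eps\to0$. Using \eqref{small} we obtain
\begin{equation*}
\frac1{16}\,\Xi(R)\le\frac{3C_1m(R)}t\le\frac3{49}\,\Xi(R).
\end{equation*}
This is impossible, and \eqref{claim} is proved.

For $s\le t/2$, assertion (1) follows from \eqref{claim} with $T=t$, because $R(t-s)\ge r(t)/C$ by doubling. For $s>t/2\ge r(t)/2$ it follows from the bound $2M(t)$.

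(2) Fix $t>0$ and write $r=r(t)$. Put $\Psi(t')=C'M(t)\,\omega((t-t')/r)$. By (1) we can choose $C'$, depending only on $C_0$, so that $\|q(t')-q(t)\|\le\Psi(t')$ for $t'\le t$. Then, for every $z\in\B$, the maximum of $\|q-z\|-\Psi$ on $(-\infty,t]$ is attained at $t$. From \eqref{station} and Lemma \ref{dynkin}(2),
\begin{equation*}
\lambda^{-1}\|q(t)-J_\lambda q(t)\|\le-\D\Psi(t)\le C'M(t)\,m(r)/r .
\end{equation*}
We conclude by \eqref{basic}.

(3) By (1), $q$ is locally Lipschitz on $(0,\infty)$. The integral
\begin{equation*}
y_0=\D q(t)=\int_0^\infty(q(t)-q(t-s))\,\bar\nu(ds)
\end{equation*}
converges absolutely, satisfies the stated bound, and is continuous in $t$ by dominated convergence.

Fix $t$ and put $z=J_1(q(t)-y_0)$, so that $y=z-q(t)+y_0\in Az$. Let $w=q-z$ and $\rho=\delta_0+\bar\nu|_{[\eps,\infty)}$. Then
\begin{equation*}
\rho*w(t)+y=\nu(\eps)w(t)+\int_{(0,\eps)}(q(t)-q(t-s))\,\bar\nu(ds).
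\end{equation*}
Apply Lemma \ref{kato}(2) and Lemma \ref{dynkin}(2) with the function $\Psi$ of the previous step. As $\eps\to0$ we get
\begin{equation*}
\D^\rho\Psi(t)+(1+\nu(\eps))\|w(t)\|\le\nu(\eps)\|w(t)\|+o(1).
\end{equation*}
Since $b=0$, we have $\D^\rho\Psi(t)\to0$. Hence $w(t)=0$, which means that $z=q(t)$ and $y_0\in Aq(t)$.

If $\tilde q$ is another solution of the stated kind, \eqref{diss} gives $\D\|q-\tilde q\|\le0$ at every $t>0$. This fails at the first point where $\|q-\tilde q\|$ attains a positive maximum over an interval $[0,T]$. So $q=\tilde q$.

(4) Write $r=r(t)$. We first find an interval $I$ with
\begin{equation}\label{concentration}
|I|\le32\,r/m(r),\qquad\Pr\{L(t)\in I\}\ge c_0:=\tfrac78e^{-4}.
\end{equation}
If $r>t/8$, take $I=[0,2U(t)]$ and use Markov's inequality and \eqref{basic}.

If $r\le t/8$, let $\sigma'$ be obtained from $\sigma$ by deleting the jumps of size at least $r$. Its mean speed is $m'=m(r)-r\nu(r)$. Since $r\nu(r)\le r\Xi(r)=rm(r)/t$, we have $m'\ge m(r)/2$. Put $s_\pm=(t\pm8r)/m'$, so that $0\le s_-<s_+\le4/\Xi(r)$. The variances of $\sigma'(s_\pm)$ are at most $4r^2$. By Chebyshev's inequality, $\sigma'(s_-)<t\le\sigma'(s_+)$ with probability at least $7/8$. Independently, no jump is deleted up to time $s_+$ with probability $e^{-s_+\nu(r)}\ge e^{-4}$. So $I=[s_-,s_+]$ satisfies \eqref{concentration}.

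Let $u$ be a smooth probability density supported in an interval of length $|I|$. By \eqref{linear}, $q(t)\in W^{1,1}(\R)$ is a probability density with mass at least $c_0$ in an interval of length $2|I|$. Therefore
\begin{equation*}
\|Aq(t)\|_{L^1}\ge2\|q(t)\|_{L^\infty}\ge c_0/|I|\ge c_0f(1/r)/32 .\qedhere
\end{equation*}
\end{proof}

\begin{os}
Some hypothesis beyond the monotonicity of the density is needed. If $f(\lambda)=\lambda+\log(1+\lambda)$, then $\Pr\{t-\eps\le L(t)\le t\}$ is of order $\eps^t$ as $\eps\to0$. The argument for (4) shows that no bound for $|Aq(t)|$ in terms of $\|u\|$ is possible when $t<1$.
\end{os}

\begin{os}
Part (3) says that at each positive time $q(t)$ solves the \emph{stationary} problem with a right-hand side in $\B$. Stationary regularity theory therefore applies to it. Consider for example $\D q=\Delta_pq$, $1<p<\infty$, in a bounded domain with Dirichlet conditions and bounded initial datum. Working in $L^k$ with $k$ large, we get $\Delta_pq(t)\in L^k$. Hence $q(t)$ has a locally H\"older continuous gradient, by \cite{DB}.
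\end{os}

\section{On the behaviour at large times}

\subsection{Short and long memory}
We call $\bar\nu$ \emph{non-arithmetic} if it is not carried by any set $\{h,2h,3h,\dots\}$. This excludes $\bar\nu=0$, and it holds whenever $\bar\nu$ is infinite. No regularity of the kernel is assumed in the next theorem.

\begin{te}\label{dichotomy}
Let $\bar\nu$ be non-arithmetic and let $A^{-1}0\ne\emptyset$. The following hold as $t\to\infty$.
\begin{enumerate}
\item $q(t+h)-q(t)\to0$ locally uniformly in $h$, and $q(t)-J_1q(t)\to0$.
\item Let the memory be short. If $q(t)$ has a cluster point, for instance if $J_1$ maps bounded sets to relatively compact sets, then $q(t)$ converges to an equilibrium. In a Hilbert space $q(t)$ always converges weakly to an equilibrium.
\item Let the memory be long and let $\B$ be uniformly smooth. Then $q(t)$ converges in norm to the equilibrium $\lim_{\lambda\to\infty}J_\lambda u$.
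\item For every $f$ with short memory there are an $m$-dissipative operator on $L^2(\R)$ with an equilibrium, and a datum $u$, for which $q(t)$ does not converge in norm.
\end{enumerate}
\end{te}

\begin{proof}
By \eqref{one}, $q$ is bounded. So is $J_1q$.

(1) Put $G(h)=\limsup_{t\to\infty}\|q(t+h)-q(t)\|$. This function is bounded, even, subadditive and continuous, and $G(0)=0$. Its zeros therefore form a closed subgroup of $\R$.

Let $\rho_0\ne0$ be the restriction of $\bar\nu$ to a compact subinterval of $(0,\infty)$, and let $\rho=\rho_0+|\rho_0|\delta_0$. For $h>0$ and $w=q(\cdot+h)-q$, we pair the four terms of $w(t)+w(t-s)$ crosswise:
\begin{equation*}
\|\rho*w(t)\|\le\int\big(\|q(t+h-s)-q(t)\|+\|q(t+h)-q(t-s)\|\big)\rho_0(ds).
\end{equation*}
Lemma \ref{kato}(1), Lemma \ref{limits}(1) and Fatou's lemma give
\begin{equation*}
G(h)\le\frac1{2|\rho_0|}\int\big(G(h-s)+G(h+s)\big)\rho_0(ds).
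\end{equation*}
By symmetry this holds for all $h\in\R$. Let $Z_k$ be the random walk started at $0$ whose steps are $\pm s$, with a fair sign and with $s$ distributed as $\rho_0/|\rho_0|$. Then $G(Z_k)$ is a bounded submartingale. The walk has bounded centred steps, so $\liminf|Z_k|=0$ almost surely by the Chung--Fuchs theorem. The limit of the submartingale is therefore $0$, and $\E G(Z_1)=0$. Thus $G$ vanishes on the support of $\rho_0$, and hence on that of $\bar\nu$. Since $\bar\nu$ is non-arithmetic, $G\equiv0$. Uniform continuity of $q$ makes the convergence locally uniform in $h$.

By \eqref{station} and Lemma \ref{dynkin}(1), for $0<h<t$,
\begin{equation*}
\|q(t)-J_1q(t)\|\le C\,\E e^{-L(h)}+\sup_{0\le s\le h}\|q(t-s)-q(t)\|,
\end{equation*}
with $C$ independent of $t$ and $h$. Let $t\to\infty$ and then $h\to\infty$.

(2) For $p\in A^{-1}0$, Lemma \ref{kato}(2) with $\rho=0$ gives $\D\|q-p\|\le0$. By (1) and Lemma \ref{limits}(3), $\|q(t)-p\|$ has a limit. By (1) again, a cluster point of $q(t)$ is a fixed point of $J_1$, that is, an equilibrium. Taking it as $p$, we see that it is the limit of $q(t)$. If $J_1$ is compact, a cluster point exists by (1).

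In a Hilbert space the weak cluster points are also equilibria, because $I-J_1$ is demiclosed \cite{Op}. If $p,p'$ are two of them, then $\|q(t)-p\|^2-\|q(t)-p'\|^2$ converges, and hence so does $\langle q(t),p-p'\rangle$. This forces $p=p'$.

(3) We use Reich's theorem \cite{Re}: in a uniformly smooth space, if $A^{-1}0\ne\emptyset$, then $z_\lambda=J_\lambda u$ converges in norm to an equilibrium $p$ as $\lambda\to\infty$. By dissipativity,
\begin{equation*}
\big\langle F(J_1q(t)-z_\lambda),\ (J_1q(t)-q(t))-(z_\lambda-u)/\lambda\big\rangle\le0 .
\end{equation*}
By (1) it follows that $\limsup_{t\to\infty}\langle F(q(t)-z_\lambda),u-z_\lambda\rangle\le0$ for every $\lambda$. Since $F$ is uniformly continuous on bounded sets, we may let $\lambda\to\infty$ and obtain
\begin{equation*}
\limsup_{t\to\infty}\,\langle F(q(t)-p),u-p\rangle\le0 .
\end{equation*}
Let $\delta>0$ and $\psi=(\|q-p\|^2-2\delta)\one_{(0,\infty)}$. By Lemma \ref{kato}(4),
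\begin{equation*}
\D\psi\le2\nu(t)\big(\langle F(q(t)-p),u-p\rangle-\delta\big)\le0
\end{equation*}
on a half-line. Lemma \ref{limits}(2) gives $\limsup\|q(t)-p\|^2\le2\delta$, and $\delta$ is arbitrary.

(4) As in Baillon's example for gradient flows \cite{Bai}, we make the trajectory turn slowly through infinitely many directions. Let $\varphi$ be a Gaussian of norm one in $L^2(\R)$. For $N\ge1$ put
\begin{equation*}
v(s)=\varphi(\cdot-\log(N+s)),\qquad s\ge0 .
\end{equation*}
The distance between two translates of $\varphi$ increases with the translation and tends to $\sqrt2$. So $h\mapsto\|v(s+h)-v(s'+h)\|$ is non-increasing. Also $\langle v'(s),v(s)\rangle=0$. The pairs $(v(s),v'(s))$ and $(0,0)$ therefore form a dissipative set. It is contained in the graph of an $m$-dissipative operator $A$ \cite[Chapter II]{Br}. Let $u=v(0)$.

In what follows $C$ depends on $f$ and $\varphi$, but not on $N$ or on the large integer $n$. We have $\|v\|=1$, $\|v'(s)\|\le C/(N+s)$ and $\|v''(s)\|\le C/(N+s)^2$. Treating separately the cases $\Delta\le(N+s)/2$ and $\Delta>(N+s)/2$, we get
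\begin{equation}\label{taylor}
\|v(s)-v(s-\Delta)-\Delta v'(s)\|\le C\Delta^2/(N+s)^2,\qquad0\le\Delta\le s .
\end{equation}
For $t>0$ put $\Delta(s)=U_n(t)-U_n(t-s)$. Conditioning on the first jump of $\sigma_n$ gives $\int\Delta\,d\pi_n=1$. By \eqref{basic}, $0\le\Delta(s)\le C(1+s\wedge t)$ and $U_n(t)\ge t/m(\infty)$. Splitting the integral at $s=1$, we find $\int\Delta^2d\pi_n\le C(1+t^2\Xi(t))$. By \eqref{taylor},
\begin{equation*}
e_n(t):=\big\|\D_n[v\circ U_n](t)-v'(U_n(t))\big\|\le C\,\frac{1+t^2\Xi(t)}{(N+t)^2}.
\end{equation*}
From \eqref{diss} and \eqref{chain} we get $\D_n\|q_n-v\circ U_n\|\le e_n$. The function $t^2\Xi(t)$ is non-decreasing, so \eqref{inverse} and \eqref{basic} yield
\begin{equation*}
\sup_t\|q_n(t)-v(U_n(t))\|\le C\sum_{k\ge1}\frac{1+k^2\Xi(k)}{(N+k)^2}.
\end{equation*}
Since the memory is short, $\sum_{k\ge1}\Xi(k)\le\int_0^\infty\Xi=2\int_0^\infty\nu<\infty$. By dominated convergence the last bound is at most $1/4$ for large $N$. Letting $n\to\infty$, we get $\|q(t)-v(U(t))\|\le1/4$ for all $t$. Hence $\liminf_{t'\to\infty}\|q(t')-q(t)\|\ge\sqrt2-1/2$ for every $t$.
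\end{proof}

\begin{os}
By (3) and (4), for non-arithmetic $\bar\nu$, norm convergence holds for all Hilbert space generators with an equilibrium if and only if the memory is long. The limit is then the equilibrium nearest to $u$. The hypothesis on $\bar\nu$ cannot be omitted, as a rotation of the plane shows when $f(\lambda)=\lambda$.
\end{os}

\subsection{A Tauberian theorem in arbitrary Banach spaces}
Many nonlinear equations are dissipative only in $L^1$ or in a space of continuous functions. In such spaces the resolvent need not converge. For kernels of fractional type, this is the only obstruction.

\begin{te}\label{tauber}
Let $\nu$ be regularly varying at infinity with index $-\alpha$, where $0\le\alpha<1$. For every Banach space $\B$, every $m$-dissipative $A$, every $u\in\overline{\Dom(A)}$ and every $p\in\B$,
\begin{equation*}
\lim_{t\to\infty}\TT_tu=p\qquad\Longleftrightarrow\qquad\lim_{\lambda\to\infty}J_\lambda u=p .
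\end{equation*}
\end{te}

\begin{proof}
We let $t$ and $\lambda$ tend to infinity together, in such a way that $\lambda\nu(t)\to1$. Either parameter may be prescribed. Given $t$, take $\lambda=1/\nu(t)$. Given $\lambda$, take $t=\sup\{s:\lambda\nu(s)\ge1\}$ and use $\nu(t+1)/\nu(t)\to1$.

Fix $\delta\in(0,1)$, and choose $\eta\in(0,1/2)$ with $(1-2\eta)^{-\alpha}<1+\delta$. For large $t$ we have $|\nu-1/\lambda|\le\delta\nu$ on $((1-2\eta)t,t)$. Let $z=J_\lambda u$ and apply Lemma \ref{kato}(3) with $y=(z-u)/\lambda$. It shows that
\begin{equation*}
\psi=\big(\|q-z\|-\delta\|u-z\|\big)\one_{(0,\infty)}
\end{equation*}
satisfies $\D\psi\le0$ on this interval. Put $Y=t-\sigma(L(\eta t))$ and $P=\Pr\{Y\le0\}$. By Lemma \ref{dynkin}(1),
\begin{equation}\label{tauberkey}
\|q(t)-z\|\le\delta P\|u-z\|+\E\big[\|q(Y)-z\|;\,Y>0\big].
\end{equation}

We need two facts about $Y$. First, a jump of size at least $t$ in the time interval $[0,L(\eta t)]$ forces $Y\le0$, and there is at most one such jump. By the compensation formula, \eqref{basic} and Karamata's theorem,
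\begin{equation*}
P\ge\nu(t)U(\eta t)\ge\eta\,t\nu(t)/m(t)\longrightarrow\eta(1-\alpha)>0 .
\end{equation*}
Second, the memory is long, so $\Pr\{0<Y\le T\}\to0$ for every fixed $T$, by \eqref{renewal}.

Suppose that $J_\lambda u\to p$. The graph of $A$ is closed, so $p$ is an equilibrium and $q$ is bounded. Let $\beta=\limsup\|q(t)-p\|$. Choose times along which this upper limit is attained and $P$ tends to some $P_*>0$. Then \eqref{tauberkey} gives
\begin{equation*}
\beta\le\delta P_*\|u-p\|+(1-P_*)\beta .
\end{equation*}
Hence $\beta\le\delta\|u-p\|$, and $\beta=0$ since $\delta$ is arbitrary.

Conversely, suppose that $q(t)\to p$. Then $q$ is bounded and $\E[\|q(Y)-p\|;Y>0]\to0$. By \eqref{tauberkey},
\begin{equation*}
\|p-z\|\le\delta P\|u-z\|+(1-P)\|p-z\|+o(1).
\end{equation*}
Since $P$ stays away from zero, $(1-\delta)\limsup\|p-J_\lambda u\|\le\delta\|u-p\|$. Let $\delta\to0$.
\end{proof}

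We do not know whether this equivalence holds, in every Banach space, for the remaining kernels with long memory.

\section{Hamilton--Jacobi equations}

Let $H$ be continuous on $\mathbb T^d\times\R^d$ and coercive, that is, $\min_xH(x,\zeta)\to\infty$ as $|\zeta|\to\infty$. We use the following standard facts about continuous viscosity solutions \cite{Tr,DFIZ}.
\begin{enumerate}
\item[$\bullet$] For $g\in C(\mathbb T^d)$ and $\lambda>0$, the equation $v+\lambda H(x,Dv)=g$ has a solution. If $v$ is a subsolution with datum $g$ and $v'$ is a solution with datum $g'$, then $\max(v-v')\le\max(g-g')$.
\item[$\bullet$] For each constant $K$, the subsolutions of $H(x,Dv)\le K$ are equi-Lipschitz.
\item[$\bullet$] There is a unique constant $c$ for which $H(x,Dv)=c$ has a solution.
\item[$\bullet$] If $H(x,\cdot)$ is convex, viscosity subsolutions are the same as Lipschitz almost everywhere subsolutions.
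\end{enumerate}

On $\B=C(\mathbb T^d)$, let $y\in Av$ mean that $H(x,Dv)=c-y$ in the viscosity sense. Then $A$ is $m$-dissipative and densely defined, it has equilibria, and $J_1$ is compact. Since $\D U=1$ on $(0,\infty)$, the solution of
\begin{equation}\label{hj}
\D v+H(x,Dv)=0,\qquad v(0,\cdot)=u\in C(\mathbb T^d),
\end{equation}
is $v(t)=q(t)-cU(t)$. For the Caputo derivative, Theorem \ref{smoothing}(3) shows that $v(t)$ is, for each $t>0$, a viscosity solution of $H(x,Dv)=-\D v(t,x)$. So $v$ is a viscosity solution of \eqref{hj} in the sense of \cite{GN,TY,LTY}.

\begin{te}\label{HJ}
Let $H$ be continuous and coercive, and let $\bar\nu$ be non-arithmetic.
\begin{enumerate}
\item If the memory is short, $v(t)+cU(t)$ converges uniformly to a solution of $H(x,Dp)=c$.
\item If the memory is long and $H(x,\cdot)$ is convex, the same is true. The limit does not depend on $f$. It is the limit, as $\eps\to0$, of the solutions of
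\begin{equation}\label{discount}
\eps(v_\eps-u)+H(x,Dv_\eps)=c .
\end{equation}
\item There is a continuous coercive $H$ on $\mathbb T^1\times\R$ such that, for $u=0$ and every kernel as in Theorem \ref{tauber}, the function $v(t)+cU(t)$ does not converge.
\end{enumerate}
\end{te}

\begin{proof}
(1) This is Theorem \ref{dichotomy}(2).

(2) We may assume that $c=0$. Convergence in \eqref{discount} is the theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. We follow their idea of identifying the limit as a maximal element, with a cone of functions in place of Mather measures.

Let $\mathcal C$ be the set of $g\in\B$ such that $H(x,Dw)\le\eps g$ almost everywhere, for some $\eps>0$ and some Lipschitz function $w$. It contains $0$, and it is stable under multiplication by positive constants and under addition of non-negative functions. If $H(x,Dw_i)\le\eps_ig_i$ for $i=1,2$, the convex combination of the $w_i$ with weights proportional to $1/\eps_i$ shows that $g_1+g_2\in\mathcal C$. So $\mathcal C$ is a convex cone. Put
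\begin{equation*}
\mathcal S=\{p\in A^{-1}0:\ u-p\in\overline{\mathcal C}\}.
\end{equation*}

The families $q(t)$, $t\ge0$, and $J_\lambda u$, $\lambda\ge1$, are relatively compact, and their cluster points at infinity are equilibria. For $q$ this follows from Theorem \ref{dichotomy}(1). For $J_\lambda u$ it follows from boundedness and from the equation $H(x,DJ_\lambda u)=(u-J_\lambda u)/\lambda$.

These cluster points belong to $\mathcal S$. Indeed, $u-J_\lambda u\in\mathcal C$. Also $-\D_nq_n(t)\in\mathcal C$ for all $t>0$, so \eqref{inverse} gives $u-q_n(t)\in\overline{\mathcal C}$, and hence $u-q(t)\in\overline{\mathcal C}$.

It now suffices to prove that every cluster point dominates every $p\in\mathcal S$, since all cluster points of the two families must then coincide. Fix $p\in\mathcal S$ and $\delta>0$. Then $u-p+\delta\in\mathcal C$, so there are $w$ and $\eps>0$ with $H(x,Dw)\le\eps(u-p+\delta)$. Adding a constant to $w$, we may assume that $w\ge p$. For $\kappa\ge0$ put
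\begin{equation*}
p_\kappa=p-2\delta+\Big(1\wedge\frac\kappa\eps\Big)(w-p).
\end{equation*}
If $\kappa$ is small, then $p-2\delta\le p_\kappa\le p-\delta$, and convexity gives
\begin{equation}\label{sub}
H(x,Dp_\kappa)\le\kappa(u-p+\delta)\le\kappa(u-p_\kappa).
\end{equation}
By comparison, $J_{1/\kappa}u\ge p_\kappa\ge p-2\delta$ for small $\kappa>0$.

For the evolution, set $z(t)=p_{\nu(t)}$ for $t>0$ and $z(t)=u$ for $t\le0$. Choose $T>1$ so large that \eqref{sub} holds with $\kappa=\nu(t)$ for all $t>T$. Since $z$ is non-increasing on $(0,\infty)$, for such $t$ we have
\begin{equation*}
\D_nz(t)+H(x,Dz(t))\le\nu(t)(z(t)-u)+\nu(t)(u-z(t))=0 .
\end{equation*}
Thus $z(t)$ is a subsolution of the resolvent equation in \eqref{scheme} with datum $\pi_n*z(t)/|\pi_n|$. By comparison, $\psi_n(t)=\max_x(z(t)-q_n(t))$ satisfies $\D_n\psi_n\le0$ on $(T,\infty)$. We pass to the limit as in Lemma \ref{kato}. The function $\psi(t)=\max_x(z(t)-q(t))$ is bounded and left-continuous, vanishes for $t\le0$, and satisfies $\D\psi\le0$ on $(T,\infty)$. By Lemma \ref{limits}(2), $\limsup\psi\le0$.

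Every cluster point of either family is therefore at least $p-2\delta$, and $\delta$ is arbitrary.

(3) Ziliotto \cite{Z2} constructed a continuous coercive Hamiltonian on $\mathbb T^1\times\R$ for which the solutions $v_\eps=J_{1/\eps}0$ of \eqref{discount} with $u=0$ do not converge. Apply Theorem \ref{tauber}.
\end{proof}

\begin{os}
Without memory, convexity is not enough. The classical convergence theorems require strict convexity or a substitute for it \cite{Fa,BS}. For example, $v(t,x)=(2\pi)^{-1}\sin(2\pi(x-t))$ solves $v_t+|v_x+1|-1=0$. Any non-arithmetic memory term removes this obstruction.
\end{os}

\section{Examples: the stable and the tempered stable subordinators}

Let $0<\alpha<1$ and $f(\lambda)=\lambda^\alpha$. Then $\nu(s)=s^{-\alpha}/\Gamma(1-\alpha)$, and
\begin{equation*}
m(r)=\frac{r^{1-\alpha}}{\Gamma(2-\alpha)},\qquad\Xi(r)=\frac{2r^{-\alpha}}{(2-\alpha)\Gamma(1-\alpha)},\qquad r(t)=\frac{2(1-\alpha)}{2-\alpha}\,t .
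\end{equation*}
Theorem \ref{smoothing} applies with $C_0=2$. For every $m$-dissipative $A$ and every $u\in\overline{\Dom(A)}$, the fractional Cauchy problem therefore has a pointwise solution, and
\begin{equation*}
\|\D q(t)\|\le\frac C{(1-\alpha)\,t^\alpha}\,\|u-J_{U(t)}u\|,\qquad U(t)=\frac{t^\alpha}{\Gamma(1+\alpha)},
\end{equation*}
with an absolute constant $C$. The dependence on both $t$ and $\alpha$ is optimal. The memory is long, and $q(t)$ converges exactly when $J_\lambda u$ does. In particular, for convex coercive $H$, the solution of \eqref{hj} satisfies
\begin{equation*}
v(t)+\frac{c\,t^\alpha}{\Gamma(1+\alpha)}\longrightarrow\lim_{\eps\to0}v_\eps\qquad\text{uniformly on }\mathbb T^d .
\end{equation*}

Now let $f(\lambda)=(\lambda+\vartheta)^\alpha-\vartheta^\alpha$ with $\vartheta>0$. The L\'evy density $\alpha e^{-\vartheta s}s^{-1-\alpha}/\Gamma(1-\alpha)$ is decreasing. Up to constants depending on $\alpha$ and $\vartheta$,
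\begin{equation*}
m(r)\asymp r^{1-\alpha}\wedge1,\qquad\Xi(r)\asymp r^{-\alpha}\wedge r^{-2},\qquad r(t)\asymp t\wedge\sqrt t .
\end{equation*}
So $r$ is doubling. Theorem \ref{smoothing} and \eqref{Mbound} give
\begin{equation*}
\sup\frac{|A\TT_tu|}{\dist(u,A^{-1}0)}\asymp
\begin{cases}t^{-\alpha},&0<t\le1,\\ t^{-1/2},&t\ge1,\end{cases}
\end{equation*}
where the supremum is over all Banach spaces, all $m$-dissipative operators with an equilibrium, and all data which are not equilibria. The second rate is a continuous-time counterpart of the Baillon--Bruck rate $n^{-1/2}$ \cite{BB,CSV}.

The tempered memory is short, so an arbitrarily small $\vartheta$ changes the behaviour at large times in two ways. Norm convergence in Hilbert spaces may be lost, by Theorem \ref{dichotomy}(4). On the other hand, convergence for \eqref{hj} now holds for every coercive Hamiltonian, convex or not, by Theorem \ref{HJ}(1).

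\end{document}
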